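# Finite-time blow-up in a high-dimensional chemotaxis system with consumption and bounded tensor-valued sensitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the homogeneous Neumann problem for
$$u_t=\Delta u-\nabla\cdot\big(uS(x,t,u)\nabla v\big)+\kappa u-\mu u^\alpha,\qquad v_t=\Delta v-uv$$
in bounded smooth domains of dimension $N\ge10$, where $\kappa\in\mathbb R$, $\mu\ge0$ and $1<\alpha<2$. We construct a smooth, bounded, matrix-valued $S$ and smooth positive initial data of arbitrarily small mass whose solution blows up in finite time at a single point. The case $\kappa=\mu=0$ is included. Thus signal consumption does not by itself prevent blow-up, even with linear diffusion and bounded sensitivity.

## 1 Introduction

Bacteria that swim towards a nutrient also use it up, and thereby weaken the stimulus that gathers them. Whether this feedback rules out singular aggregation is the basic question about the model
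$$u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+\kappa u-\mu u^2,\qquad v_t=\Delta v-uv,\tag{1.1}$$
posed with $\chi>0$ under Neumann conditions in a bounded smooth domain $\Omega\subset\mathbb R^N$.

For $\kappa=\mu=0$, Tao [8] proved boundedness when $\chi\|v_0\|_{L^\infty}$ is small. Lankeit and Wang [3] admitted large data, provided $\mu$ is large in terms of $\chi\|v_0\|_{L^\infty}$, and asked whether blow-up can occur otherwise. In both arguments the sensitivity enters only through its modulus. Recently Shi, Wang and Yang [6, 7] obtained global classical solutions for large data when $\kappa=\mu=0$, in [7] for every $N$. Their proof rests on a localized entropy inequality, and hence on a cancellation between taxis and consumption.

This cancellation is in general lost when $\chi$ is replaced by a matrix $S$, as in the models of Xue and Othmer [11]. For bounded smooth $S=S(x,u,v)$ and without source terms, Winkler [10] constructed global generalized solutions. Zhang [12] proved boundedness under a smallness condition, and also when $|S|$ decays algebraically as $u\to\infty$. The survey [4, Section 2] describes regularity for general bounded tensors as a "widely open challenge". Blow-up has been found in consumption models with other features, for instance a singular repulsive sensitivity together with an elliptic signal equation and prescribed boundary values [9].

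**Is a bound on the sensitivity enough to exclude blow-up?** We show that it is not. Consider
$$\begin{cases}u_t=\Delta u-\nabla\cdot\big(uS(x,t,u)\nabla v\big)+\kappa u-\mu u^\alpha,&x\in\Omega,\ t>0,\\ v_t=\Delta v-uv,&x\in\Omega,\ t>0,\\ \partial_\nu u=\partial_\nu v=0,&x\in\partial\Omega,\ t>0,\\ u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0.\end{cases}\tag{1.2}$$

**Theorem 1.1.** *For each $N\ge10$ there is $K=K(N)$ with the following property. Let $\Omega\subset\mathbb R^N$ be a bounded smooth domain, and let $x_0\in\Omega$, $\kappa\in\mathbb R$, $\mu\ge0$, $\alpha\in(1,2)$ and $m_0>0$. Then there exist*

- *$S\in C^\infty(\overline\Omega\times[0,\infty)^2;\mathbb R^{N\times N})$ with $|S|\le K$, vanishing for $x$ near $\partial\Omega$,*
- *positive $u_0,v_0\in C^\infty(\overline\Omega)$ with $\int_\Omega u_0\le m_0$,*
- *$T_{\max}<\infty$ and a positive classical solution $(u,v)$ of (1.2) on $\overline\Omega\times[0,T_{\max})$,*

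*such that $\frac12\le v\le1$ and*
$$\limsup_{t\nearrow T_{\max}}\|u(\cdot,t)\|_{L^\infty(\Omega)}=\infty .$$
*Moreover, $|x-x_0|^\beta u(x,t)$ is bounded for every $\beta>2$.*

**Remark 1.1.** The theorem shows that the large-data result of [7] does not extend to all bounded sensitivities. It also shows that an argument using only $\sup|S|$ can neither remove the smallness condition of [8, 12] nor replace the quadratic degradation of [3] by a smaller power, however large $\mu$ is.

**Remark 1.2.** Our tensor is constructed together with the solution and depends explicitly on $t$. We make no claim about time-independent tensors, about $3\le N\le9$, or about (1.1) itself.

**How can a singularity form before the signal is exhausted?** A density of order $r^{-2}$ that persists on a parabolic cylinder of radius $r$ consumes a fixed fraction of the signal there. A self-similar collapse pays this price at every scale and so extinguishes its own drift. To avoid this, mass has to be moved much faster than by diffusion, with losses that are summable over the scales.

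We build channels which conduct mass and leak a little of it. The leaked cells create the signal gradient along the channel. Many channels are then bundled along a Cantor set, operated in short pulses, and their leakage is recaptured. The result behaves like a single channel with larger capacity and smaller leakage, and it needs only slightly more signal. Iteration gives arbitrarily good channels with one fixed bound for $S$. A chain of ever smaller and better channels leads to the singularity.

Prescribing a singular solution first and reading off the equation afterwards is a familiar device; compare Pierre and Schmitt [5]. The recursive repair of losses is inspired by hierarchical error correction in the sense of Gács [1]. No result of these two papers is used.

**Plan of the paper.** Section 2 collects estimates for the heat equation. Section 3 describes the geometry of the channels, and Section 4 equips them with densities and currents. Section 5 bounds the depletion of the signal. In Section 6 we construct $S$ and prove Theorem 1.1.

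**Notation.** Lengths and distances refer to the maximum norm, and $\mathbf 1=(1,\dots,1)$. The *staircase* from $x$ to $y$ is the path that changes the coordinates one at a time, in the order $1,\dots,N$. We put
$$b=4^{10(N-1)},\qquad \rho_j=b^j,\qquad \eta_k=b^{-(N-4)k},$$
and call the sets $\rho_j(z+[0,1)^N)$, $z\in\mathbb Z^N$, *$j$-cubes*. Step functions have finitely many jumps, and their values at jumps are ignored.

The parameters
$$\varepsilon,\quad\Lambda,\quad\gamma,\quad h=b^{-j_0},\quad\tau,\quad r_0\in b^{\mathbb Z},\quad k_0,\quad\delta$$
are fixed in this order. Each is sufficiently small ($\Lambda$ and $k_0$: sufficiently large) in terms of $N$ and its predecessors. Constants $C_N$ depend only on $N$. Until Section 6, constants $C$ may also depend on $\varepsilon,\dots,r_0$, but not on $k_0$, $\delta$ or the generation $k$ introduced below.

## 2 General preliminaries

Let $G$ be the heat kernel on $\mathbb R^N$ and $\mathcal Hf(t)=\int_{-\infty}^te^{(t-s)\Delta}f(s)\,ds$. We call $f$ the *source* of $\mathcal Hf$. Three standard facts will be used.

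First, if $(\partial_t-\Delta)^2w=f$ in the backward cylinder $Q$ of radius $r$ at $(x,t)$, then at that point
$$|w|+r|\nabla w|+r^2|w_t-\Delta w|\le C_N\Big(\frac1{|Q|}\int_Q|w|+r^4\sup_Q|f|\Big).\tag{2.1}$$
Second, since $\mathcal H^2$ has kernel $tG(x,t)$,
$$\partial_l\mathcal H^2f(x,t)=-\frac12\iint(x_l-y_l)\,G(x-y,t-s)f(y,s)\,dy\,ds.\tag{2.2}$$
Third, let $O$ be open and connected. Every smooth $g$ with zero integral and support in a fixed compact subset of $O$ is the divergence of some $F\in C_c^\infty(O;\mathbb R^N)$, and $\|F\|_\infty/\|g\|_\infty$ is bounded in terms of these two sets. This is Bogovskiĭ's construction [2, Section III.3].

A *packet* of size $r$, centre $y$, starting time $s$ and mass at most $A$ is a nonnegative function $g=\mathcal Hf$ such that $f$ is bounded and supported in $\{|x-y|\le3r\}\times[s,s+2r^2]$, and $\int g(\cdot,t)\le A$ for all $t$. The source may be large and change sign. Seen from outside, only the mass matters.

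**Lemma 2.1.** *Let $t\ge s$ and $\sigma^2=r^2+t-s$. If $|x-y|\ge4r$ or $t\ge s+3r^2$, then*
$$\sigma^2g(x,t)+\mathcal Hg(x,t)\le C_NA\sigma^{2-N}e^{-|x-y|/\sigma}.$$

*Proof.* Let $r=A=1$, $y=0$, $s=0$. Take a smooth $\Phi\ge1$ that is comparable to $e^{|x|}$, equals $1$ for $|x|\le3$, and satisfies $\Delta\Phi\le C_N\Phi$. Then $\frac d{dt}\int g(\Phi-1)=\int g\Delta\Phi$, so $\int(g+\mathcal Hg)e^{|x|}\le C_N$ for $t\le3$. For these times the claim follows from (2.1). For $t\ge3$ use $g(t)=e^{(t-2)\Delta}g(2)$ and $\mathcal Hg(t)=e^{(t-2)\Delta}\big(\mathcal Hg(2)+(t-2)g(2)\big)$. ∎

The next lemma will show that most cells in a diffusing cloud feel a signal gradient.

**Lemma 2.2.** *Given $A,D,\varepsilon'>0$, there is $\gamma>0$ with the following property. Let $0\le w_0,z_0\le A$, $z=e^\Delta z_0$ and $w=e^\Delta(w_0+z_0)$. If $w(y)\le\varepsilon'/2$ for some $|y|\le D$, then*
$$\int_{[0,1]^N\cap\{|\nabla w|\le\gamma\}}z\le\varepsilon'.$$

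*Proof.* Otherwise take counterexamples with $\gamma\to0$ and pass to weak-$*$ limits of the data. Then $z$, $w$ and $\nabla w$ converge locally uniformly, and the limit $w$ is real analytic. If it is not constant, its critical set is a null set, so the integrals tend to $0$. If it is constant, then $z\le w\le\varepsilon'/2$ in the limit. Both cases are contradictory. ∎

For $k\ge k_0$ we introduce scales, usually omitting the index $k$:
$$L=b^{Nk},\quad R=L^{12N}=:\rho_m,\quad Y=L^{30}R,\quad X=L^{10N-1}R,\quad M=\frac{X^{N-2}}{LY^N},\quad\Gamma_k=X^{2N^2}.$$
Comparing exponents gives $\Gamma_{k+1}=C_N\Gamma_k$ and
$$\begin{gathered}R^{N-3}X^3Y^{-N}=L^{-3},\qquad MXR^{N-3}=L^{-4}X^{N-4},\qquad X^4Y^{1-N}\le L^{-4},\\ MR^{N-11/10}=L^{4N/5-3}X^{N-4}\ge L^5X^{N-4},\qquad M=L^{10N^2-75N+1}\ge R^{19/10}.\end{gathered}\tag{2.3}$$
The last inequality is the one that requires $N\ge10$.

Let
$$\mathcal C=\Big\{\sum_{i=0}^{m-1}d_ib^i:\ d_i\in\{0,\dots,\tfrac b4-1\}\Big\},\qquad\text{so that}\quad(\#\mathcal C)^{N-1}=R^{N-11/10}.$$
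Let $P$ be the set of points of $[-X/2,X/2]^N$ with at least $N-1$ coordinates in $\mathcal C$. It is a cross made of $N$ bundles of parallel segments. Put
$$\omega_j(x)=\Big(1+\frac{\operatorname{dist}(x,P)}{\rho_j}\Big)^{-N-1},\qquad\mathcal M_j=\rho_j^{N-2}\,\#\{j\text{-cubes meeting }P\}.$$

**Lemma 2.3.** *Let $0\le j\le m$.*

a) *$\mathcal M_j\le C_NXR^{N-3}(R/\rho_j)^{19/10}$, and $\int_{\{\operatorname{dist}(\cdot,P)\ge s\rho_j\}}\rho_j^{-2}\omega_j\le C_N\mathcal M_j/(1+s)$ for $s\ge0$.*

b) *For $t\le\rho_{j+1}^2$ we have $e^{t\Delta}\omega_j\le C_N\omega_j$. Moreover, $\rho_j^{-2}e^{t\Delta}\omega_j\le\frac12\rho_{j+1}^{-2}\omega_{j+1}$ wherever $\operatorname{dist}(\cdot,P)\ge C_N\rho_j$.*

c) *If $i\le j+1$ and $\frac12\rho_{j+1}^2\le t\le\rho_{j+1}^2$, then $e^{t\Delta}\omega_i\le C_Nb^{-(j-i)/10}\omega_{j+1}$.*

d) *$e^{t\Delta}\omega_m\le C_NR^{N-1}\big(R^2+t+\operatorname{dist}(\cdot,P)^2\big)^{-(N-1)/2}$ for all $t\ge0$.*

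*Proof.* For $i\le j$, a $j$-cube contains at most $Nb^{(N-1/10)(j-i)}$ $i$-cubes that meet $P$, and $P$ meets at most $C_NX/R$ $m$-cubes. This gives the bound for $\mathcal M_j$.

Next, $\omega_j\le C_N\sum_q(1+|x-x_q|/\rho_j)^{-N-1}$, where $x_q$ runs through the centres of the $j$-cubes meeting $P$. Integration completes a). Part d) follows on summing the estimate $e^{t\Delta}(1+|x|)^{-N-1}\le C_N\sigma(\sigma+|x|)^{-N-1}$, $\sigma^2=1+t$, along the $N$ arms of the cross.

We have $\omega_j(y)\le\omega_j(x)(1+|x-y|/\rho_j)^{N+1}$. This gives the first claim in b). By dominated convergence it also gives $e^{t\Delta}\omega_j\le2\omega_j$ far from $P$, where in addition $\omega_j\le(2/b)^{N+1}\omega_{j+1}$.

Finally, the counting above shows that the mean of $\omega_i$ over a $(j+1)$-cube is at most $C_Nb^{-(j-i)/10}\omega_{j+1}$. This implies c). ∎

## 3 Networks

The solution is assembled from nodes. A node should be thought of as a piece of channel that loses mass at a small rate and can conduct mass at a large rate.

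**Definition 3.1.** A *node* $c$ has a *generation* $k_c\ge k_0$, a *size* $r_c\in b^{\mathbb Z}$, a centre $x_c\in r_c\mathbb Z^N$, and a compact time interval $I_c$ during which it *works*. It is either *plain* or *adjustable*. Its *type* is $(k_c,r_c)$. Its *lifetime*, *zone* and *nominal leak* are
$$\hat I_c=I_c+[-r_c^2,r_c^2],\qquad Z_c=\{|x-x_c|\le4r_c\}\times\big(I_c+[-4r_c^2,4r_c^2]\big),\qquad\bar\ell_c=\eta_{k_c}r_c^{N-4}.$$
A node is *near* the points of its zone. Two nodes are *neighbours* if their zones meet. The types $(k,r/b)$ and $(k-1,r/b)$ are *one step below* $(k,r)$.

A *network* is a family of nodes in which distinct neighbours have distinct centres, and in which the neighbours of any node, itself included, satisfy one of two alternatives:

- they all have the same type;
- they lie on a line parallel to an axis and have two types, one a step below the other, and the centres of the two types are separated by a gap of at least twice the larger size.

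A node $c$ of type $(k,r)$ is *linked* to a neighbour $c'$ in the following cases.

| type of $c'$ | $x_{c'}-x_c$ | *capacity* of the link |
|---|---|---|
| $(k,r)$ | $\pm re_l$ | $\Gamma_k^3r^{N-4}$ |
| $(k,r/b)$ | $\pm2re_l$ | $\Gamma_k^2r^{N-4}$ |
| $(k-1,r/b)$ | $\pm2re_l$ | $\Gamma_kr^{N-4}$ |

In a network, at most $C_N$ nodes are near any point. In our networks every node $c$ but one has a *feeder*, that is, a linked node that works throughout $\hat I_c$.

We use three constructions.

- A *taper* is a straight row of linked nodes, $20b$ of each type, each type being one step below the preceding one.
- Consider a subgraph of a cubic lattice whose vertices carry types, with sizes at most $b^{-3}$ times the mesh and adjacent generations differing by at most one. To *wire* it, put a node of the given type at each vertex. Fill each edge with equal end types by nodes of that type. On any other edge, run tapers from both ends down to the type (smaller generation, smaller size divided by $b$), and fill the rest with this type. The result satisfies the alternatives in Definition 3.1.
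- To *grow* a connected family of nodes in an interval $J$ from a *root*, take a spanning tree that minimizes the sums of $r_c^2$ along paths from the root. The root gets lifetime $J$. Every other node gets as lifetime the working interval of its predecessor, which is its feeder. The largest of the sums is the *delay*.

**The chain.** Our first network is a row of linked nodes on the $x_1$-axis, beginning with a node $c_0$ of type $(k_0,1)$ at the origin. Its part of generation $k$ is a taper with $k^2$ sizes. The part of generation $k+1$ follows, starting with $b$ times the last size. We add fewer than $b$ nodes of the last type so that the next centre lies on its lattice. The first node of each generation is adjustable and the others are plain.

The centres converge to a point $x_*$. With $T=\sum r_c^2$, we grow the chain from $c_0$ in $[0,2T]$. Then $|x_*|+T\le C_N$, and only finitely many nodes have started before any time $t<T$.

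**Expansion of a node.** We now replace a node $c$ of generation $k+1>k_0$ by finitely many nodes of generation at most $k$. We rescale parabolically so that $r_c=X$, and translate in space so that $x_c=0$.

*Cables.* Let $E$ be a subgraph of $\mathbb Z^N$. Take the *strands* $E+\frac ib\mathbf 1$, $i=0,1,2$, and at each vertex $z$ the *rung* formed by the staircases from $z$ to $z+\frac1b\mathbf 1$ to $z+\frac2b\mathbf 1$. This is a subgraph of $b^{-1}\mathbb Z^N$. Give its vertices generation $k$, and size $X^{-N}$ on strand 0, $b^{-4}$ on strand 1, and $b^{-5}$ elsewhere. Wiring it gives the *cable* along $E$. Where $E$ ends on a face of $[-X/2,X/2]^N$ we omit the rung, and on the faces $x_l=X/2$ also the last node of each strand. Translates of a cable by $Xe_l$ then continue each other.

*Permanent nodes.* These are the following.

- The *trunk* is the cable along the lattice lines of $8Y\mathbb Z^N$ in $[-X/4,X/4]^N$ and the coordinate axes in $[-X/2,X/2]^N$.
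- If $c$ is linked to a smaller node $c'$, a *stub* runs from the trunk towards $c'$, within distance $1$ of the axis. If $c'$ has generation $k+1$, the stub consists of nodes of type $(k,b^{-5})$ and joins strand 2 of our trunk to strand 1 of the trunk of $c'$; both strands have this type. If $c'$ has generation $k$, the stub joins strand 1 to $c'$ by nodes of size $b^{-4}$ and a taper of generation $k$ whose largest size is $X/b^2$.
- If $c$ is adjustable, the *dump* is an adjustable node of type $(k,X/b)$ at $\frac38X\mathbf 1$. It is joined in the same way to strand 1 at the corner $\frac14X\mathbf 1$. Its nominal leak equals $\bar\ell_c$.

All permanent nodes except the dump are plain. We grow them in $\hat I_c$ from the node facing the feeder of $c$. The delay is at most $X^2/4$.

*Lanes and pulses.* By greedy selection, fix $MY^2=(X/Y)^{N-2}/L$ points $a\in(4Y+8Y\mathbb Z)^N\cap[-X/4,X/4]^N$, any two of which differ in at least three coordinates. The choice depends only on $k$. The sets $a+P$ are the *lanes*. Since any $N-2$ coordinates determine $a$,
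$$\text{at most }C_N(D/Y)^{N-2}\text{ lanes come within distance }D\ge Y\text{ of a point.}\tag{3.1}$$
*Pulse* number $i\in\mathbb Z$ starts at time $i/M$. The pulses use the lanes cyclically, so that a lane is reused after time $Y^2$.

Let $\theta_c(t)=\min\{1,(2-4X^{-2}\operatorname{dist}(t,I_c))_+\}$. The node $c$ takes part in pulse $i$ if the integer part of $M\int_{-\infty}^t\theta_c$ increases between $t=(i-1)/M$ and $t=i/M$. Each such participation is a *run* of $c$.

*Runs.* Translate so that $a=0$ and the run starts at time $0$. Its *epochs* are $[0,\rho_1^2]$ for $j=0$ and $[\rho_j^2,\rho_{j+1}^2]$ for $1\le j\le m$.

The *lead-in* is the cable along the staircase from $-4Y(\mathbf 1-e_1)$ on the trunk to $-4Ye_N\in P$, without the nodes of the two cables it joins. It is plain and is grown in $[0,5]$. The cable along $P$ is *level $0$* of the run and is grown in $[1,4]$. Both have their roots on strand 0, so their delays are less than $1$ and they work throughout $[2,3]$.

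For $1\le j\le m$, *level $j$* is built as follows.

1. Divide all $j$-cubes within distance $\Lambda\rho_j$ of $P$ into cubes of side $h\rho_j$. Their centres are the *sites*.
2. From each site, follow staircases through the centres of the successively larger cubes containing it, up to the cube of side $Y$. A staircase that starts at the centre of a $(j+i)$-cube has *rank* $i$.
3. Add, with the top rank $\log_b(Y/\rho_j)$, the segments between the centres of adjacent $Y$-cubes so reached, and the staircase from $(-Y/2,-4Y,\dots,-4Y)$ to $-\frac Y2\mathbf 1$. The initial vertex of this staircase is a node of strand 0 of the trunk.
4. This gives a subgraph of $\frac12h\rho_j\mathbb Z^N$. Edges and vertices get the highest rank of a path containing them. Except for that trunk node, a vertex of rank $i$ gets the type
$$\big(\min\{k,\max\{k_0,i\}\},\ r_0b^{-Ni}\rho_j\big).$$
We take $r_0$ so small that all sizes are at most $b^{-4}h^2\rho_j$, and wire the graph.

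Let $\iota_c\in\{1,\dots,9^N\}$ enumerate the residue of the original $x_c/r_c$ modulo $9$, and put $t_j=3\iota_c\rho_j^2$. Level $j$ is grown in $[t_j,t_j+3\tau\rho_j^2]$ from its node next to the trunk. The middle third of this interval is the $j$-th *window*. The nodes of levels $0,\dots,m$ are adjustable. All runs of $c$ are translates of each other.

**Lemma 3.1.** a) *On an edge of rank $i$ in level $j$,*
$$\operatorname{dist}(\cdot,P+X\mathbb Z^N)\ge\tfrac14b^i\rho_j,\qquad\operatorname{dist}(\cdot,P)\le Cb^i\rho_j.$$
*If $i$ is not the top rank, removing the edge cuts off a part contained in one $(j+i+1)$-cube. All nodes of level $j$ work throughout the $j$-th window.*

b) *For $0\le j\le m$, the nominal leaks of the nodes of level $j$ in a $j$-cube $q$ add up to at most $C\eta_{k_0}\rho_j^{N-4}\inf_q\omega_j$.*

c) *Expanding all nodes of the highest generation of a network gives a network. New zones lie in the zones of the nodes they come from.*

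d) *Suppose that $(x,t)$ is near $c$ and within distance $Y/2$ of the lane of a run of $c$ whose age lies in $[\rho_1^2,Y^2/2]$. Then every node of the new network near $(x,t)$ belongs to a run, in the same pulse, of $c$ or of a neighbour of equal type. Its level is the index of the current epoch.*

*Proof.* a) For each power $\rho\le X$ of $b$ we have $\mathcal C+X\mathbb Z\subset\rho\mathbb Z+[0,\rho/4]$. Hence at least $N-1$ coordinates of a point on a path of rank $i$ have distance at least $b^i\rho_j/4$ from $\mathcal C+X\mathbb Z$. This gives the lower bound, and the upper bound holds by construction.

The paths of rank $i$ inside a $(j+i+1)$-cube form a tree in its interior. Since $b$ is even, paths of higher rank run on boundaries of such cubes, apart from segments of rank $i+1$ through their centres. Below the top rank these segments have direction $e_1$ and meet the tree only at the centre. At the top rank they can also contain its final segments in direction $e_N$. This proves the second claim and shows that adjacent vertices differ in rank by at most one.

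The delay is at most
$$C_Nr_0\Big(\rho_j^2\sum_{i\ge-j_0}b^{(1-N)i}+X\rho_j(\rho_j/Y)^N\Big)\le C_Nr_0h^{1-N}\rho_j^2\le\tau\rho_j^2.$$

b) An edge of rank $i$ contributes at most $C\eta_{k_0}\rho_j^{N-4}b^{-N(N-5)i}$, and a) applies. For level $0$ the claim is immediate.

c), d) After $X$-periodic continuation, distinct lanes are at least $7Y$ apart, and lanes are at least $3Y$ from the trunk. A run stays within distance $2Y$ of its lane, apart from its connections to the trunk. These lie in $a+[-4Y,0]^N$ and keep distance $3Y$ from all other lanes. On one lane, different pulses and different levels are separated in time. The levels $j\ge1$ of neighbours of equal type are separated in time by the numbers $\iota_c$, while their trunks and their levels $0$ continue each other.

The dump has distance at least $X/9$ from all lanes. Everything except the stub lies within $0.8X$ of $x_c$. By Definition 3.1, expansions of nodes of different types therefore meet only through a stub, which runs through an otherwise empty gap. ∎

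Expansion is local. We may therefore expand the chain repeatedly until only generations at most $k$ remain, and we call the resulting network $\mathcal N_k$. Nodes of generation $k_0$ are *base nodes*.

**Base nodes.** Let $x_c=0$ and $r_c=1$. The *skeleton* of a base node consists of the coordinate axes in $[-\frac12,\frac12]^N$, where the part $|x_N|<\frac14$ of the last axis is replaced by the detour through $\frac14(e_1-e_N)$ and $\frac14(e_1+e_N)$. If $c$ is linked to a smaller node, the appropriate axis is extended to the skeleton of that node. Put $\varrho=\delta$ on the skeleton, except on such an extension, where $\varrho$ decreases linearly from $\delta$ to $\delta/b$.

An index $l$ is *free* at a skeleton point $y$ if no segment of the skeleton within distance $1/10$ of $y$ is parallel to $e_l$. Because of the detour, every point has a free index. The *wall* is the union, over all $y$ and all $l$ free at $y$, of the sets
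$$\{y+\xi:\ |\xi|<\varrho(y),\ |\xi_l|>(1-\delta)\varrho(y)\}.$$

Cut the skeleton into straight pieces of length between $\delta$ and $2\delta$. For each piece fix a smooth probability density, bounded by $C_N\delta^{-N-1}$, which is supported in the wall of the piece and even in every transversal coordinate. The pieces are activated at constant speed along the skeleton, starting at the feeder (for $c_0$, at any end), during the first half unit of time of $\hat I_c$. The wall of the active pieces is always connected.

Each active piece emits a multiple of its density. Before $I_c$, its rate is $2^{-k_0}\bar\ell_c$ divided by the number of all pieces. During $I_c$ the pieces share equally a total rate, which is $2^{-k_0}\bar\ell_c$ if $c$ is plain and is still to be prescribed if $c$ is adjustable. After $I_c$ nothing is emitted. The total rate is the *consumption* $\ell_c(t)$.

**Consumption.** For a run put
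$$n(t)=\frac12\sum_{c'}\bar\ell_{c'}1_{I_{c'}}(t)-\sum_{j=1}^m\frac{A_j}{\tau\rho_j^2}\,1_{j\text{-th window}}(t),$$
where $c'$ ranges over levels $0,\dots,m$. The numbers $A_j$, the net amounts to be recaptured, are determined by
$$\int_0^{\rho_{j+1}^2}n=3\varepsilon\mathcal M_j,\qquad1\le j\le m.\tag{3.2}$$
While a node $c'$ of a level works, we prescribe its consumption to be $\frac12\bar\ell_{c'}$ minus the consumption of those nodes which it feeds and which are not working. The levels and the window terms then add up to $n(t)$, plus the consumption of the $m+1$ roots outside their working intervals. This sum is the consumption of the run.

The consumption $\ell_c$ of an expanded node is the sum over its permanent nodes, lead-ins and runs. The next lemma shows that this definition is consistent, and that the large consumptions of the individual runs almost cancel. Put $\phi_k=\sum_{i=k_0}^k2^{-i}$.

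**Lemma 3.2.** *A plain node of generation $k$ has $|\ell_c|\le2^{-k}\bar\ell_c$. For an adjustable node, $\ell_c$ can be made equal on $I_c$ to any step function with values in $[\phi_k\bar\ell_c,(1-\phi_k)\bar\ell_c]$. Outside $I_c$ it is independent of this choice and satisfies $|\ell_c|\le\phi_k\bar\ell_c$.*

*Proof.* This holds for base nodes. Assume it up to generation $k$, and let $c$ have generation $k+1$. The prescription in the levels is admissible, since a node feeds at most $2N$ nodes, each with nominal leak at most $b^N$ times its own, and $\phi_k\le2^{1-k_0}$.

Let $\bar n(t)=\int_0^tn$ and $\Sigma=XR^{N-3}$. By Lemma 3.1 b) and (3.2), in epoch $j$ we have $|\bar n|\le C\mathcal M_j$, and the variation of $n$ is at most $C\mathcal M_j\rho_j^{-2}$. Lemma 2.3 a) therefore gives
$$\bar n(\infty)\le C\Sigma,\qquad\int_0^\infty|\bar n-\bar n(\infty)|\le C\Sigma R^2,\qquad\operatorname{Var}n\le C\Sigma R^{19/10}.$$
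The number of runs started up to time $t$ differs from $M\int_{-\infty}^t\theta_c$ by at most $2$. Integrating by parts and using (2.3), we obtain
$$\Big|\sum_{\text{runs}}n\big(t-\tfrac iM\big)\Big|\le M|\theta_c*n|+2\operatorname{Var}n\le CM\Sigma=CL^{-4}X^{N-4}.$$
The roots have size $X^{-N}$ and add at most $1$. Thus the runs together consume at most $2^{-k-2}\bar\ell_c$ in modulus.

Counting each position once, the nominal leaks of the lead-ins and the plain permanent nodes add up to at most
$$\eta_k\big(CX^NY^{1-N}+50b(X/b^2)^{N-4}\big)\le\tfrac14\bar\ell_c.\tag{3.3}$$
So everything except the dump consumes at most $2^{-k-1}\bar\ell_c$ in modulus. If $c$ is adjustable, the dump makes up the difference to the desired function on $I_c$, and runs at rate $\phi_k\bar\ell_c$ for the rest of its working interval. ∎

In the chain we require that each adjustable node $c$, while it works, consume exactly $\frac12\bar\ell_c$ together with all later nodes. This is admissible, because the later nodes account for at most $(C_N2^{-k_c}+b^{-1})\bar\ell_c$. All consumptions are now fixed step functions.

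## 4 Densities and currents

By induction on the generation we give each node $c$ a density $u_c\ge0$ with the following property.

> **(D)** The source of $u_c$ is supported in $\{|x-x_c|\le3r_c\}\times\hat I_c$ and has spatial integral $\ell_c(t)$. The function $u_c$ is a sum of packets of size $r_c$ and centre $x_c$, with distinct starting times in $r_c^2\mathbb Z\cap(\hat I_c+[-r_c^2,0])$. Their masses are at most $2^{-k_c}\bar\ell_cr_c^2$ if $c$ is plain, and at most $(1+\phi_{k_c})\bar\ell_cr_c^2$ otherwise.

Summing Lemma 2.1 over the packets shows that (D) implies
$$\mathcal Hu_c\le C_N\bar\ell_c\,(r_c+|x-x_c|)^{4-N}\qquad\text{outside }Z_c.\tag{4.1}$$
For a node of level $j$ and times in epoch $j$, the right side may be multiplied by $e^{-|x-x_c|/(4\rho_{j+1})}$.

For a base node, $u_c$ is $\mathcal H$ applied to its emission, and (D) follows by cutting the emission in time. Now assume (D) up to generation $k$, and let $c$ have generation $k+1$.

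**Recapture.** The density $z$ of a run of $c$ is the sum of the densities of the nodes in its levels, plus $\mathcal H$ applied to the following sources in the windows.

Let $w^*$ be the sum of $\mathcal Hz$ over the runs, in this pulse, of $c$ and of its neighbours of equal type. In each $j$-cube meeting $P$ choose one site as an *emitter*. The cube of side $h\rho_j$ around a site is *good* if its closure does not meet the closed cube of an emitter, and if $|\nabla w^*(\cdot,t_j)|>\gamma/\rho_j$ somewhere in it.

Let $\psi$ be a sum of translates of one smooth function, one compactly supported in each good cube. We require that $0\le\psi\le1-h$, that $\psi=1-h$ on all but a fraction $C_Nh$ of each good cube, and that $\psi=0$ within distance $h^2\rho_j$ of the lattice lines of $\frac12h\rho_j\mathbb Z^N$.

During the $j$-th window we apply the sink $-\psi z(\cdot,t_j)/(\tau\rho_j^2)$. At the same time the surplus
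$$s_j=\int\psi z(\cdot,t_j)-A_j$$
is released at a constant rate, in equal parts through the pieces of the base nodes at the emitters. The net amount removed is thus exactly $A_j$. Only earlier windows enter $w^*(\cdot,t_j)$, so the definition is not circular.

**Lemma 4.1.** *We have $z\ge0$, and $z(\cdot,\rho_j^2)\le\rho_j^{-2}\omega_j$ for $1\le j\le m+1$. For $1\le j\le m$ we have $0\le s_j\le4\varepsilon\mathcal M_j$ and*
$$\rho_j^2z+\mathcal Hz\le C_N\omega_j\qquad\text{for }t\in[\rho_j^2,t_j]\cup[t_j+2\rho_j^2,\rho_{j+1}^2].\tag{4.2}$$
*In epoch $j$, the part $z^\circ$ of $z$ that remains after subtracting level $j$ and the released surplus satisfies $0\le z^\circ\le e^{(t-\rho_j^2)\Delta}z(\cdot,\rho_j^2)$.*

*Proof.* We treat all windows of the pulse in chronological order. Along the way we show that the part of $\mathcal Hz$ generated during epoch $i$ is at most $C_N\omega_i$ at the end of that epoch. For epoch $0$, this and the bound for $z(\cdot,\rho_1^2)$ follow from Lemmas 2.1 and 3.1 b), since $k_0$ is large.

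Consider epoch $j$ in units with $\rho_j=1$. Lemma 2.3 c) gives
$$\mathcal Hz(\cdot,1)\le C_N\sum_{i<j}b^{-(j-i)/10}\omega_j\le C_N\omega_j.$$
Hence (4.2) holds up to time $t_j$.

*Mass that is missed.* At most $17^N$ runs enter $w^*$. All satisfy (4.2) at time $t_j-1$, and none has sources in $(t_j-1,t_j)$. The centre of any $(j+i)$-cube of side at most $Y$ has distance at least $b^i/4$ from $P+X\mathbb Z^N$, so that $w^*\le C_Nb^{-i}$ there. Lemma 2.2 therefore applies in each unit cube with $\varepsilon'=\Lambda^{-N-1}$, and this fixes $\gamma$.

Write $z_j=z(\cdot,t_j)$. For small $h$, the integral of $(1-\psi)z_j$ over any unit cube within distance $\Lambda$ of $P$ is at most $\varepsilon'+C_Nh\le2\varepsilon'$. Elsewhere $z_j\le C_N\omega_j$. By Lemma 2.3 a),
$$\int_q(1-\psi)z_j\le C_N\Lambda^{-N-1}\ \text{ for every unit cube }q,\qquad\int(1-\psi)z_j\le\frac{C_N\mathcal M_j}\Lambda\le\varepsilon\mathcal M_j.\tag{4.3}$$

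*The surplus.* By (3.2), $s_j$ differs from $3\varepsilon\mathcal M_j$ by three terms: the missed mass in (4.3), the amount $\frac12\sum\bar\ell_{c'}|I_{c'}|$ for level $j$, and the consumption of earlier roots outside their working intervals. Each has modulus at most $\varepsilon\mathcal M_j$. So $0\le s_j\le4\varepsilon\mathcal M_j$, and each emitter releases at most $4\varepsilon$.

*Positivity.* Since $z_j=e^\Delta z(\cdot,t_j-1)$, we have $e^{s\Delta}z_j\ge(1+s)^{-N/2}z_j\ge\psi z_j$ for $s\le2\tau$. The function $z^\circ$ is the mean, over $s$ in the window, of caloric functions from which $\psi z_j$ is subtracted at the single time $s$. Right after the subtraction such a function lies between $0$ and $(1-\psi)z_j+C_N\tau$. This gives the asserted bounds for $z^\circ$. By (4.3) it also gives $z^\circ(\cdot,b^2)\le\varepsilon$.

*End of the epoch.* By Lemmas 2.1 and 3.1 b), level $j$ and the surplus contribute at most $(C\eta_{k_0}+C_N\varepsilon)\omega_j\le C_N\varepsilon\omega_j$ to both $z$ and $\mathcal Hz$ on $[t_j+2,b^2]$. This proves (4.2) and the bound for the potential generated in this epoch.

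Finally, $z^\circ(\cdot,b^2)\le\frac12b^{-2}\omega_{j+1}$. This follows from Lemma 2.3 b) at distance at least $C_N$ from $P$, and from $z^\circ\le\varepsilon$ elsewhere. Adding $C_N\varepsilon\omega_j$ gives $z(\cdot,b^2)\le b^{-2}\omega_{j+1}$. ∎

Let $u_c$ be the sum of the densities of the permanent nodes, lead-ins and runs of $c$.

**Lemma 4.2.** *The function $u_c$ satisfies* (D).

*Proof.* The support and the integral of its source are correct by construction. Group the runs and the packets of the other constituents according to the interval $[iX^2,(i+1)X^2)$ in which they start. Each group is a packet of size $X$.

The runs in a group have total mass at most
$$CM\Big(X^2\mathcal M_m+\sum_j\rho_j^2\mathcal M_j\Big)\le CL^{-4}X^{N-2}\le2^{-k-2}\bar\ell_cX^2.$$
By (3.3), the plain nodes also contribute at most $2^{-k-2}\bar\ell_cX^2$. The dump, if present, contributes $b^2$ packets of mass at most $(1+\phi_k)\bar\ell_cX^2/b^2$. ∎

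This completes the induction. Next we show that the network can carry the required mass.

The *load* of the base node at a site is the spatial integral of the sink in its cube, or its rate of releasing surplus. It has modulus at most $C\rho_j^{N-4}$. Other nodes have no load. A system of *currents* assigns a step function to each oriented link, antisymmetrically, such that:

- each current is bounded in modulus by the capacity of its link;
- it vanishes unless both nodes work, except that a node which is not working receives its consumption from its feeder;
- the net inflow into each node equals its consumption plus its load, where $c_0$ also receives from outside the total consumption of the chain.

**Lemma 4.3.** *There is a system of currents on $\mathcal N_{k_0}$.*

*Proof.* In the chain, each link carries the total consumption of the later nodes. It remains to pass currents through the expansion of a node $c$ of generation $k+1$. All capacity comparisons below use $\Gamma_{k+1}=C_N\Gamma_k$ and the largeness of $k_0$.

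*Currents between working nodes.* Suppose that $c$ works at time $t$. Then $c$ and its working neighbours of equal type take part in all $M$ pulses started in $(t-3,t-2]$, and the corresponding lead-ins and levels $0$ work. The points $a+\mathcal C^N+\frac1b\mathbf 1$ of these lanes give $M(\#\mathcal C)^N$ crossings of strand 1. We bring all incoming currents to strand 1 of the trunk as follows.

- A current from a node of equal type is distributed equally among the crossings, along the straight lines through them. Both nodes prescribe the same flow at their common face. By (2.3), each line carries at most
$$\frac{2\Gamma_{k+1}^3X^{N-4}}{M(\#\mathcal C)^{N-1}}\le CL^{-5}\Gamma_k^3.$$
By the balance at $c$, the algebraic sum of all such currents is at most $C\Gamma_k^2X^{N-4}$ in modulus. It is forwarded to the trunk along strand 1.
- A current from a larger node is at most $C\Gamma_k^2X^{N-4}$ and arrives on strand 1.
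- A current from a smaller node of generation $k+1$ obeys the same bound and arrives on strand 2. It is sent along strand 2 to the rungs at the crossings, through these in equal parts, and back along strand 1. Each rung carries at most $CL^{-5}\Gamma_k^2$.
- A current from a node of generation $k$ is at most $C\Gamma_kX^{N-4}$ and passes through the stub.

Links along strands 1 and 2 have capacity at least $\Gamma_k^3/C$. Links in the tapers used here have capacity at least $\Gamma_k^2/C$. So less than half of each capacity is used.

*Local supply.* All consumptions and loads inside the expansion, and the consumptions of non-working nodes fed by $c$, are now supplied along the trees of feeders. They are supplied from the trunk if $c$ works, and from the root of the permanent nodes otherwise. The nesting of lifetimes ensures that the nodes passed on the way work.

The moduli of these demands add up to at most $CX^{2N}$, while every link between nodes of generation $k$ has capacity at least $X^{N^2}/C$. A link whose lower generation is $k'<k$ lies on an edge of rank at most $k'$ in some level $j$. By Lemma 3.1 it carries at most $Cb^{Nk'}\rho_j^{N-4}$. Its capacity is at least $\Gamma_{k'}b^{-N^2k'}\rho_j^{N-4}/C$, and $\Gamma_{k'}\ge b^{2N^2k'}$. ∎

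## 5 Boundedness of the signal depletion

Let $U^\circ$ be the sum of the densities of the nodes of the chain. We consider only times $t<T$, for which this sum is finite. The depletion of the signal will be proportional to $\mathcal HU^\circ$, to leading order.

For an emitter let $u_c^+$ be $u_c$ plus the density of its released surplus. For all other nodes let $u_c^+=u_c$. If $c$ has generation $k+1$ and is near $p=(x,t)$, put
$$E_c(p)=\mathcal Hu_c(p)-\sum_{c'}\mathcal Hu_{c'}^+(p),$$
where $c'$ ranges over the nodes of the expansion of $c$ that are near $p$.

Call a run *young* if its age lies in $[\rho_1^2,Y^2/2]$. Its *relative distance* from $p$ is $\operatorname{dist}(x,a+P)/\rho_j$, where $j$ is its epoch, and $j=m$ after the last epoch.

**Lemma 5.1.** *If $s$ is the least relative distance of a young run of $c$ from $p$, then*
$$0\le E_c(p)\le C\big(2^{-k}+(1+s)^{-1}\big).$$
*The same holds if one run is omitted both from $u_c$ and from the definition of $s$.*

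*Proof.* Nonnegativity follows from Lemma 4.1. By (4.1), the nodes of a straight row of one type $(k',r)$ that are not near $p$ contribute at most $C\eta_{k'}$. A taper has at most $Ck$ types. The trunk and the lead-ins follow lattice lines of $4Y\mathbb Z^N$, and successive lives at one position obey (4.1) jointly. Hence permanent nodes and lead-ins contribute at most $Ck\eta_k(1+X^4Y^{1-N})\le C2^{-k}$.

Consider a run of age $t'$ whose lane has distance $D$ from $x$. In epoch $0$ it contributes at most $Ck\eta_k$. In epoch $j\ge1$, Lemma 4.1 bounds everything but level $j$ and the surplus by $C\omega_j$. By Lemma 3.1 a), a lattice edge of level $j$ at distance $D'$ from the lane contributes at most $C(k\eta_k+(1+D'/\rho_j)^{-1})$, including any surplus. This bound carries a factor decaying exponentially in the distance from $x$, measured in units of $\rho_j$. So the run contributes at most
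$$C\big(2^{-k}+(1+D/\rho_j)^{-1}\big).\tag{5.1}$$

If $D\ge10Y$ or $t'\ge\rho_{m+1}^2$, it contributes at most
$$CR^{N-3}(R^2+t'+D^2)^{-(N-3)/2}.\tag{5.2}$$
Indeed, during the epochs all its levels are then far from $x$, and Lemma 3.1 b) gives the bound $C\omega_j$. After the epochs it has no sources, and (4.2) and Lemma 2.3 d) apply.

The ages of the runs on one lane differ by multiples of $Y^2$. By (3.1) and (2.3), the runs with $D\ge10Y$ or $t'\ge Y^2/2$ therefore contribute at most
$$C\sum_{\substack{D\text{ dyadic}\\ Y\le D\le CX}}\Big(\frac DY\Big)^{N-2}\Big(\frac RD\Big)^{N-3}\frac{D^2}{Y^2}\le CR^{N-3}X^3Y^{-N}=CL^{-3}.$$
At most $C_N$ runs remain, and the individual bounds above cover them. ∎

The term $(1+s)^{-1}$ need not be small. However, nodes of high generation lie far from young runs, and this makes the errors summable.

**Lemma 5.2.** *Let $\mathcal R_k(p)=\mathcal HU^\circ(p)-\sum\mathcal Hu_c^+(p)$, the sum being over the nodes of $\mathcal N_k$ near $p$. Then*
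$$0\le\mathcal R_k(p)\le C\qquad\text{for all }k\ge k_0.$$
*If $k>k_0$ and a node of generation $k$ is near $p$, then $\mathcal R_k(p)\le C2^{-k_0}$. The same bound holds if the only nodes of the chain near $p$ are base nodes.*

*Proof.* For large $k$, the nodes near $p$ belong to the chain, and (4.1) gives
$$0\le\mathcal R_k\le C\sum_{i\ge k_0}i^2\eta_i\le C2^{-k_0}.$$
Moreover, $\mathcal R_{k-1}-\mathcal R_k$ is the sum of $E_c(p)$ over the at most $C_N$ nodes of generation $k$ near $p$. Let $k_1>\dots>k_q$ be the generations above $k_0$ for which such nodes exist.

Let $i<q$. A node of generation $k_{i+1}>k_0$ in $\mathcal N_{k_i-1}$ is near $p$. Consider any young run of a node of generation $k_i$ near $p$. If its lane has distance at least $Y/2$ from $x$, its relative distance is at least $L^{30}/2$. Otherwise, by Lemma 3.1 d), the node of generation $k_{i+1}$ lies in the current level of the same pulse, on an edge of rank at least $k_{i+1}-1$. By Lemma 3.1 a), in both cases the relative distance is at least $b^{k_{i+1}}/C$.

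Lemma 5.1 thus bounds the $i$-th increment by $C2^{-k_{i+1}}$. These increments add up to at most $C2^{-k_0}$. The last increment is at most $C$. ∎

## 6 Construction of the sensitivity. Blow-up

Let $B$ be a ball of radius $C_N$ containing the spatial parts of all zones. Choose nonnegative $U_*,W_*\in C_c^\infty(\mathbb R^N)$, depending only on $N$, such that
$$e^{t\Delta}U_*\ge1,\qquad\partial_2e^{t\Delta}(W_*+tU_*)\le-1\qquad\text{on }B\times[0,T].$$
For $1\le t<T$ the chain consumes $\frac12\eta_{k_0}$. We supply this by giving $c_0$, for these times, the sink $-\frac12\eta_{k_0}\varphi$, where $\varphi$ is a smooth probability density compactly supported in the open unit cube centred at $-2e_1$.

Let $f$ be the source of $U^\circ$ plus this sink, and put
$$\overline U=e^{t\Delta}U_*+\mathcal Hf,\qquad\overline W=e^{t\Delta}(W_*+tU_*)+\mathcal H^2f.$$
Then $\overline W_t=\Delta\overline W+\overline U$, and $\overline U\ge U^\circ$ on $B$. Also $f=\sum f_c$ over the base nodes, where $f_c$ consists of the emission through the wall of $c$ and the sink belonging to $c$, if there is one.

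**Lemma 6.1.** *The parameters can be chosen so that the following holds with a constant $C$ depending on all of them. We have $|\overline W|\le C$. If a base node $c$ emits at time $t\in[1,T)$, there is a connected open set $O_c(t)$, containing its active wall and the support of $f_c(\cdot,t)$, on which*
$$\overline U\ge\frac1{Cr_c^2},\qquad|\nabla\overline W|\ge\frac1{Cr_c}.\tag{6.1}$$
*In backward cylinders of radius $r_c/C$ at these points, $\overline U\le Cr_c^{-2}$. Up to scaling and translation only finitely many sets $O_c(t)$ occur, and each point lies in at most $C$ of them.*

*Proof.* In Steps 1 and 2 the constants do not depend on $\delta$. Let $Q$ be the backward cylinder of radius $\vartheta r_c$, $\vartheta=1/(100b)$, at the point $(x,t)$ considered. Let $f_Q$ be the restriction to $Q$ of all wall emissions.

*Step 1: walls.* Scale so that $r_c=1$. Let $x=y+\xi$ lie in the active wall, say with $\xi_l>(1-\delta)\varrho(y)$ for a free index $l$. All skeletons that emit in $Q$ lie there in the hyperplane through $y$ orthogonal to $e_l$. Hence
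$$x_l'-x_l\le C\delta(|x-x'|+\delta)\qquad\text{for }x'\text{ in the spatial support of }f_Q.$$
Moreover $0\le f_Q\le C\delta^{-N}$. The walls within distance $D$ of $x$ have measure at most $C\delta^2D^{N-1}$ for $D\le\delta$, and at most $C\delta^ND$ for $D\ge\delta$. Since $\int_0^\infty G(x,s)\,ds\le C|x|^{2-N}$, formula (2.2) shows that the points with $x'_l>x_l$ contribute at most $C\delta^{5-N}$ to $\partial_l\mathcal H^2f_Q$. All other points contribute nonpositively.

Some piece within distance $C\delta$ of $x$ has emitted at a rate at least $c_1\delta$ during the last $2\delta^2$ units of time, with $c_1=c_1(k_0)>0$. This is the piece containing $y$ or its predecessor, which may belong to the feeder. By symmetry, half of its emission lies in $\{x'_l\le y_l\}$. Consequently
$$\partial_l\mathcal H^2f_Q(x,t)\le-\frac{c_1}C\,\delta^{4-N}+C\delta^{5-N}.$$

Any sink that meets $Q$ has $\rho_j\ge1$, since otherwise its site would be a neighbour of $c$ of too small a size. Sinks in $Q$ are thus bounded by $C$. The mean of $|\overline W-\mathcal H^2f_Q|$ over $Q$ is at most $C$, by Lemma 5.2 and the local integrability of $\int_0^\infty sG(x,s)\,ds\le C|x|^{4-N}$. So (2.1) gives $|\nabla(\overline W-\mathcal H^2f_Q)|\le C$ at $(x,t)$. For small $\delta$ we obtain $|\nabla\overline W|\ge1$ on the active wall. If $c$ has no sink at time $t$, this wall is $O_c(t)$.

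*Step 2: sinks.* Let $c$ be the site of a good cube, let $t$ lie in the window, and scale so that $\rho_j=1$. Continue $w^*$ beyond $t_j$ without level $j$, the sink and the surplus of this run. By (4.2), $D^2w^*$ and $\partial_t\nabla w^*$ are bounded by $C_N$ on $[t_j,t_j+1]$. Hence, for small $h$ and $\tau$, there is $e\in\{\pm e_1,\dots,\pm e_N\}$ with $\partial_ew^*\le-\gamma/2$ on the cube throughout the window.

The gradient of $\overline W-w^*-\mathcal H^2f_Q$ has the following parts.

- The sink contributes at most $C_N\sqrt\tau$, by (2.2).
- The surplus is released at distance at least $h$ and for a time at most $\tau$. Its contribution tends to $0$ with $\tau$, uniformly in $r_0$.
- Level $j$, with $f_Q$ removed, has no source in $Q$. Its potential has mean at most $C2^{-k_0}$ there, by (4.1).
- The remaining part of $\mathcal HU^\circ$ has no source in $Q$ and modulus at most $C2^{-k_0}$. This follows from Lemma 5.2, Lemma 5.1 with the runs of this pulse omitted, and (4.1) for those neighbours that are not near.
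- The terms involving $U_*$, $W_*$ and $\varphi$ contribute at most $C2^{-k_0}$, because $\rho_j\le R/X\le2^{-k_0}$ in the original units.

Applying (2.1) to the third and fourth parts, and choosing $\tau$ small and then $k_0$ large, we get
$$\partial_e(\overline W-\mathcal H^2f_Q)\le-\gamma/4.$$

Let $O_c(t)$ consist of the wall, the points of the open cube at distance more than $h^2/2$ from the lattice lines, and a thin corridor joining them. The corridor leaves the wall in direction $e$, at the middle of a segment orthogonal to $e$. It keeps this direction for a length $2\vartheta r_c$, and afterwards stays farther than $\vartheta r_c$ from all walls. On its first part, outside the wall, $\partial_e\mathcal H^2f_Q\le0$ by (2.2). Everywhere else outside the wall, $f_Q=0$. This proves the gradient bound in (6.1).

For $c_0$ we join the wall to the cube around $-2e_1$ in the same way, with $e=e_2$. Here we use the choice of $W_*$ and the last assertion of Lemma 5.2.

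*Step 3: the other bounds.* Now fix $\delta$. Each base node has $\mathcal Hu_c^+\le C$, so Lemma 5.2 gives $|\overline W|\le C$. Near $O_c(t)$ we have $|f|\le Cr_c^{-4}$, and (2.1) gives the upper bound for $\overline U$. By Lemma 4.1, $U^\circ\ge u_{c'}$ throughout the lifetime of any base node $c'$. The recent emission used in Step 1 therefore gives the lower bound for $\overline U$. The last two claims hold by construction. ∎

Put $d(x)=\min\{1,|x-x_*|\}$. On the zone of a chain node, $d$ is comparable to the size of that node. In particular $d\ge r_c/C$ on $O_c(t)$.

**Lemma 6.2.** a) *For each $\beta>2$ we have $|\overline U|\le C_\beta d^{-\beta}$ on $\mathbb R^N\times[0,T)$.*

b) *For $1\le t<T$ we have $f=-\sum_c\nabla\cdot F_c$. Here each $F_c$ is a step function of $t$ with values in $C_c^\infty(O_c(t);\mathbb R^N)$, and $|F_c|\le Cr_c^{-3}$.*

*Proof.* a) A chain node of generation $k$ has size at most $Cb^{-k^3/4}$. All nodes obtained from it have at least $b^{-Ck^2}$ times its size. Thus, with $r=d(x)^{\beta/2}/C_\beta$, we have $|f|\le Cr^{-4}$ within distance $r$ of $x$. Now apply (2.1) to $\overline W$.

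b) Let $J_{c'c}$ be the current from $c'$ to $c$ in Lemma 4.3. For each link fix a smooth probability density $\varphi_{cc'}=\varphi_{c'c}$ supported in the overlap of the walls of the two touching end pieces. The function $\sum_{c'}J_{c'c}\varphi_{cc'}-f_c$ has integral zero, is supported in $O_c(t)$, and is bounded by $Cr_c^{-4}$. Write it as $\nabla\cdot F_c$ by Bogovskiĭ's construction. The currents cancel in the sum over $c$. ∎

It remains to pass to a bounded domain, to include the kinetic terms, and to read off $S$.

*Proof of Theorem 1.1.* Let $\lambda,\varsigma\in(0,1)$ be small and $\Omega_\varsigma=x_*+(\Omega-x_0)/\varsigma$. Below, $o(1)$ refers to $\varsigma\to0$ and is uniform in $\lambda$.

*Step 1: smoothing in time.* Choose $\zeta_c\in C_c^\infty((1,T);[0,1])$ that vanish near the jumps of $F_c$ and satisfy
$$\sum_c\int_1^T(1-\zeta_c)\|\nabla\cdot F_c\|_\infty\,dt\le\varsigma.$$
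Put $F=\sum\zeta_cF_c$. Let $\tilde f=f$ for $t<1$ and $\tilde f=-\nabla\cdot F$ for $1\le t<T$.

*Step 2: the density.* On $\Omega_\varsigma\times[0,T)$ solve, with Neumann conditions,
$$\begin{aligned}U_t&=\Delta U+\tilde f+\kappa\varsigma^2U-\mu\lambda^{\alpha-1}\varsigma^{4-2\alpha}|U|^{\alpha-1}U,&U(0)&=U_*,\\W_t&=\Delta W+U,&W(0)&=W_*.\end{aligned}$$
The solution exists on the whole interval, because $\tilde f$ is bounded on compact subintervals and the superlinear term is dissipative.

Fix $\beta\in(2\alpha,4)$. Let $\zeta$ be the rescaling to $\Omega_\varsigma$ of a function in $C_c^\infty(\Omega;[0,1])$ that equals $1$ near $x_0$. The errors caused by multiplying $\overline U$ and $\overline W$ by $\zeta$ tend to zero uniformly, by Gaussian decay. As long as $|U-\zeta\overline U|\le d^{2-\beta}$, Lemma 6.2 a) gives $|U|\le Cd^{-\beta/\alpha}$. Since $\alpha<2$, the kinetic terms are then at most $o(1)d^{-\beta}$ in modulus.

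The Neumann heat kernels of $\Omega_\varsigma$ obey Gaussian upper bounds for $t\le T$, uniformly in $\varsigma$. Hence $\int_0^Te^{s\Delta}d^{-\beta}ds\le Cd^{2-\beta}$ and $\int_0^Te^{s\Delta}d^{2-\beta}ds\le C$. A continuity argument and the interior gradient estimate yield
$$|U-\zeta\overline U|\le o(1)d^{2-\beta},\qquad|W-\zeta\overline W|\le o(1),\qquad|\nabla W-\nabla\overline W|\le o(1)d^{-1}\ \text{ on }B.$$
For small $\varsigma$, the bounds of Lemma 6.1 therefore hold for $U$ and $W$, with constants depending only on $N$. Moreover, $\tilde f$ can be negative only on the sets $O_c(t)$, where $U>0$. The maximum principle gives $U>0$ for $t>0$.

*Step 3: the signal.* Let $V$ solve $V_t=\Delta V-\lambda UV$ with Neumann conditions and $V(0)=1-\lambda W_*$. By comparison, $0\le1-V\le\lambda W\le C\lambda$. The function $\lambda W-(1-V)$ has zero initial data and source $\lambda U(1-V)\in[0,C\lambda^2U]$. It therefore lies between $0$ and $C\lambda^2$, and its gradient on $O_c(t)$ is at most $C\lambda^2/r_c$. Fixing $\lambda=\lambda(N)$ small, we obtain $\frac12\le V\le1$ and
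$$U\ge\frac1{C_1r_c^2},\qquad|\nabla V|\ge\frac\lambda{C_1r_c}\qquad\text{on }O_c(t),\tag{6.2}$$
with $C_1=C_1(N)$.

*Step 4: the sensitivity.* Take $\Theta\in C^\infty(\mathbb R;[0,1])$ with $\Theta=0$ on $(-\infty,\frac12]$ and $\Theta=1$ on $[1,\infty)$. Define
$$\tilde S(x,t,s)=\sum_c\Theta(C_1r_c^2s)\,\frac{\zeta_cF_c\otimes\nabla V}{U\,(\nabla V\cdot\nabla V)}(x,t).$$
Each summand is smooth and has compact support with respect to $(x,t)\in\Omega_\varsigma\times(1,T)$. For bounded $s$ only finitely many summands are nonzero, so $\tilde S$ is smooth for all $t$ and $s$. By (6.2), Lemma 6.2 b) and the bounded overlap of the sets $O_c(t)$, we have $|\tilde S|\le K(N)$. Also $U\tilde S(x,t,U)\nabla V=F$.

With $y=x_*+(x-x_0)/\varsigma$ and $t'=1+t/\varsigma^2$, put
$$u(x,t)=\lambda\varsigma^{-2}U(y,t'),\qquad v(x,t)=V(y,t'),\qquad S(x,t,s)=\tilde S(y,t',\varsigma^2s/\lambda).$$
Then $(u,v)$ is a positive classical solution of (1.2) with smooth data on $[0,T_{\max})$, where $T_{\max}=\varsigma^2(T-1)$. Its initial mass is at most $C\varsigma^{N-2}\le m_0$. The bound for $|x-x_0|^\beta u$ follows from Lemma 6.2 a) and Step 2.

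Finally, base nodes of arbitrarily small size emit at times before $T$. By (6.2), $u$ is unbounded as $t\nearrow T_{\max}$. ∎
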